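\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cf}{\mathcal F}
\newcommand{\cb}{\mathcal B}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\1}{\mathbf 1}
\newcommand{\bX}{\mathbf X}
\newcommand{\hB}{\widehat{\mathbf B}}
\newcommand{\hK}{\widehat K}
\newcommand{\bo}{\mathbf o}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\large\textbf{A short Fourier construction of the third-order fractional $K$-rough path}}
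\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} We give a short, self-contained proof of Deya's theorem on
the existence and Skorohod representation of a third-order $K$-rough path above a space-time
fractional noise, in the whole range $\frac32<2H_1+H_2\le2$. The convergence follows from one
integral inequality for the spectral measure and from the Sobolev embedding on a square. The
computation also shows that one of the representation formulas in arXiv:1607.05489 lacks a
trace term. We restore this term and prove that it cannot be dropped.}

\bigskip

\section{Introduction}

This article deals with the stochastic input needed to solve the equation
\begin{equation}\label{eq}
\partial_tY=\partial_x^2Y+F(x,Y)\,\dot B,\qquad \dot B:=\partial_t\partial_xB,
\end{equation}
where $B$ is a fractional sheet on $\R^2$ with Hurst indices $H_1$ in time and $H_2$ in space.
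Hairer's theory of regularity structures \cite{hairer} reduces \eqref{eq} to the construction of
finitely many polynomial functionals of the noise. Deya gathered them under the name of a
\emph{$K$-rough path}. He built this object at second order for $2H_1+H_2>\frac53$ in
\cite{deya1}, and at third order for $2H_1+H_2>\frac32$ in \cite{deya2}. The boundary of the
latter region contains the white noise, treated by Hairer and Pardoux \cite{hp}. The main result
of \cite{deya2}, Theorem 2.16, also writes each component as a Skorohod integral plus explicit
traces. Our purpose is to prove that result by elementary means.

\smallskip

The original argument imports the first two orders from \cite{deya1}. It then combines a
wavelet-based Garsia--Rodemich--Rumsey lemma, Schauder-type estimates, Sobolev bounds that
depend on the position of each $H_i$ relative to $\frac12$, and a separate analysis of each
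trace. We know of no later proof. The construction in \cite{cdot} covers all space dimensions
but stops at second order. The recent paper \cite{deya3} treats the linear equation, for part of
the third-order range, by Feynman--Kac formulas and without a $K$-rough path. As far as we can
see, the general convergence theorems do not apply as stated. That of \cite{ch} asks for a
covariance bounded by a power of the parabolic distance, and those of \cite{lott,hs,bh} ask for
a spectral gap inequality in a parabolic Sobolev-type norm. Here the covariance and the spectral
density are both singular along a coordinate axis.

\smallskip

As in \cite{deya2}, we start from the harmonizable representation. For $k,y\in\R^2$ put
$e_k(y):=e^{i(k_0y_0+k_1y_1)}$ and $D_n:=[-4^n,4^n]\times[-2^n,2^n]$. The sheet and its
approximation are
\[
B^n(y)=c_{H_1,H_2}\int_{D_n}\widehat W(dk)\,
\frac{e^{ik_0y_0}-1}{|k_0|^{H_1+\frac12}}\,\frac{e^{ik_1y_1}-1}{|k_1|^{H_2+\frac12}},
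\qquad B=B^\infty,\quad D_\infty:=\R^2,
\]
where $\widehat W$ is the unitary Fourier transform of a white noise. Hence
$\dot B^n(y)=\int_{D_n}e_k(y)\,Z(dk)$, where $Z$ is a Hermitian Gaussian random measure with
control measure
\[
\mu(dk):=c_{H_1,H_2}^2\,|k_0|^{1-2H_1}|k_1|^{1-2H_2}\,dk .
\]
Three observations shorten the proof.

\smallskip

$\bullet$ Each component is a sum of at most four explicit chaos terms, given by the product
formula for multiple integrals. Both the convergence and the Skorohod representation can be read
off their kernels.

\smallskip

$\bullet$ After rescaling, all these kernels are controlled by one inequality,
\eqref{H} below. It is the only place in the convergence proof where the anisotropy of $\mu$
matters.

\smallskip

$\bullet$ As a function of the base point, the difference of two consecutive approximations is
a stationary field with frequencies $O(4^n)$, whatever the scale of the test function. Its
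supremum therefore costs an arbitrarily small power of $2^n$. This replaces the wavelets, and
it removes the need for H\"older estimates on the coefficients of the Chen relations.

\smallskip

One point of the statement has to be corrected. The formula for the component $\mathbf{3.1}$
in \cite{deya2} has three trace terms, and a fourth is needed. We prove the theorem with this
term included and show that the formula is false without it. Nothing else in the statement
changes. Our references to \cite{deya2} are to the arXiv version; we have not compared it with
the journal version.

\smallskip

Several ingredients are borrowed. Estimating Fourier kernels of Wiener chaoses and concluding by
hypercontractivity and a Bernstein-type embedding is a standard scheme, for which see
\cite{mwx}. The weight that produces our rate is a variant of the lowering of the Hurst indices
in \cite{deya2}. Inequality \eqref{H} is modelled on the spectral conditions of Dalang
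\cite{dalang} and Peszat \cite{peszat}, the latter with a supremum over translations. The
splitting in Section \ref{sec:scale} is the Fourier form of the usual separation of scales in
Schauder estimates.

\smallskip

Section \ref{sec:main} contains the definitions and the statements. The kernels are computed in
Section \ref{sec:chaos} and estimated in Section \ref{sec:conv}, where the theorem is proved.
Three deterministic lemmas are placed in Appendix \ref{app}.

\section{$K$-rough paths and main results}\label{sec:main}

\textbf{Notations.} For $k\in\R^2$ and $\la>0$ we set
\[
|k|:=\max(|k_0|^{1/2},|k_1|),\qquad \jp k:=1+|k|,\qquad \la\cdot k:=(\la^2k_0,\la k_1).
\]
Thus $D_n=\{|k|\le2^n\}$. We often use $\jp{k+q}\le\jp k\jp q$ without comment. The Fourier
transform is $\cf\vp(k):=\int\vp\,e_{-k}$, and
$\psi^\ell_x(y):=2^{3\ell}\psi(2^\ell\cdot(y-x))$. For $R\ge1$, let $\cb_R$ be the set of
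$C^4$ functions supported in $[-R,R]^2$ whose derivatives of order at most $4$ are bounded by
$1$. For a family $X=(X_x)_{x\in\R^2}$ of distributions of order $4$, possibly constant in $x$,
put
\[
\|X\|_{\beta;R}:=\sup\big\{2^{\beta\ell}|X_x(\psi^\ell_x)|:\
x\in[-R,R]^2,\ \psi\in\cb_R,\ \ell\ge0\big\}.
\]
These seminorms dominate those of \cite{deya2}, where $\psi$ is supported in the parabolic unit
ball.

\subsection{$K$-rough paths}

A \emph{localized heat kernel} is a function that vanishes for $x_0\le0$ and has the form
\begin{equation}\label{K}
K(x)=\sum_{j\ge0}2^jK_0(2^j\cdot x),\qquad K_0\ \text{smooth and supported in }[-1,1]^2.
\end{equation}
We write $\hK:=\cf K$ and $K':=\partial K/\partial x_1$. Both $K$ and $K'$ are integrable. Set
\[
K^{(1)}_{x,y}:=K(y-\cdot)-K(x-\cdot),\qquad
K^{(2)}_{x,y}:=K^{(1)}_{x,y}-(y_1-x_1)K'(x-\cdot).
\]
A distribution acts on these functions term by term in \eqref{K}. The components of a
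$K$-rough path are indexed by $\bo=\mathbf1,\mathbf2,\mathbf{3.1},\mathbf{3.2}$ and have degrees
$d=1,2,3,3$. For $\al\in(-\frac32,-\frac43]$, we put $\beta_d:=d(\al+2)-2<0$.

\begin{definition}[\cite{deya2}]
A $K$-rough path of order $\al$ above a distribution $X$ is a quadruple $\bX=(\bX^\bo)$ with
$\bX^{\mathbf1}=X$ and $\|\bX\|_R:=\sum_\bo\|\bX^\bo\|_{\beta_d;R}<\infty$ for every $R$, which
satisfies the $K$-Chen relations
\begin{align}
\bX^{\mathbf2}_x-\bX^{\mathbf2}_y&=U_x(y)\,X,\qquad
\bX^{\mathbf{3.2}}_x-\bX^{\mathbf{3.2}}_y=U_x(y)\,(\bX^{\mathbf2}_x+\bX^{\mathbf2}_y),
\label{chen1}\\
\bX^{\mathbf{3.1}}_x-\bX^{\mathbf{3.1}}_y&=V_x(y)\,X+U_x(y)\,\bX^{\mathbf2}_y
+\big(v(x)-v(y)\big)\,(y_1-\cdot_1)\,X. \label{chen2}
\end{align}
Here
\[
U_x(y):=X(K^{(1)}_{x,y}),\qquad V_x(y):=\bX^{\mathbf2}_x(K^{(2)}_{x,y}),\qquad
v(x):=\bX^{\mathbf2}_x(K'(x-\cdot)).
\]
\end{definition}

Convergence for all the seminorms $\|\cdot\|_R$ implies convergence for the distance $d_\al$ of
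\cite{deya2}. For a continuous function $X$ and $c\in\R$, the \emph{canonical $K$-rough path
renormalized by $c$} is
\begin{equation}\label{can}
\bX^{\mathbf1}=X,\quad \bX^{\mathbf2}_x=U_xX-c,\quad
\bX^{\mathbf{3.1}}_x=V_xX-c\,U_x,\quad \bX^{\mathbf{3.2}}_x=U_x^2X-2c\,U_x .
\end{equation}
The functions $V$ and $v$ do not depend on $c$, because $K^{(2)}_{x,y}$ and $K'$ have integral
zero. The seminorms of \eqref{can} are finite because $\beta_d<0$. Relations \eqref{chen1}
follow from $U_x(z)-U_y(z)=U_x(y)$. Applying $\bX^{\mathbf2}_x$ to
$K^{(2)}_{x,z}=K^{(2)}_{x,y}+K^{(1)}_{y,z}-(z_1-y_1)K'(x-\cdot)$ then gives
\[
V_x(z)-V_y(z)=V_x(y)+U_x(y)U_y(z)+(v(x)-v(y))(y_1-z_1),
\]
and \eqref{chen2} follows.

\subsection{Main results}

For $\psi\in C_c^\infty(\R^2)$, and with $U_x(y)=\dot B(K^{(1)}_{x,y})$, define the traces
\begin{align*}
L_x(\psi)&:=-\int\mu(dh)\,e_h(x)\,\hK(h)\,\cf\psi(h),\qquad L^1_x(\psi):=L_x(\psi\,U_x),\\
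L^2_x(\psi)&:=-\int\mu(dh)\,e_h(x)\,ih_1\hK(h)\,\cf\big((\cdot_1-x_1)\,\psi\,U_x\big)(h),\\
L^3_x(\psi)&:=\int\mu(dh)\iint\psi(y)\,e_h(z-y)\,U_y(z)\,K^{(2)}_{x,y}(z)\,dy\,dz,\\
L^4_x(\psi)&:=\int\mu(dh)\,\hK(h)\,\dot B(\Theta_{x,h}),\quad
\Theta_{x,h}(z):=\big(e_h(z)-e_h(x)\big)\int\psi(y)\,e_{-h}(y)\,K^{(2)}_{x,y}(z)\,dy .
\end{align*}
Here $\dot B(\Theta_{x,h})$ is a Wiener integral. The first four quantities are the operators
$L$ and $L^{i,\dot B}$, $i=1,2,3$, of \cite{deya2}.

\begin{theorem}\label{main}
Let $(H_1,H_2)\in(0,1)^2$ and $\al$ satisfy
\[
\tfrac32<2H_1+H_2\le2,\qquad -\tfrac32<\al<\min\big(-\tfrac43,\,-3+2H_1+H_2\big),
\]
and let $K$ be a localized heat kernel. Let $\hB^n$ be given by \eqref{can} with $X=\dot B^n$
and $c=c^n:=\int_{D_n}\hK\,d\mu$.

\smallskip\noindent
$(i)$ There is a $K$-rough path $\hB$ of order $\al$ above $\dot B$ such that, almost surely,
$\|\hB^n-\hB\|_R\to0$ for every $R$. In particular $d_\al(\hB^n,\hB)\to0$ almost surely.

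\smallskip\noindent
$(ii)$ Let $U,V$ be the functions attached to $\hB$, and let $\delta^B$ be the Skorohod
integral. For every $x\in\R^2$ and $\psi\in C_c^\infty(\R^2)$, the integrals in $h$ defining the
traces converge absolutely, in $L^2(\Omega)$ and hence almost surely. Moreover, almost surely,
\begin{align}
\hB^{\mathbf1}(\psi)&=\dot B(\psi),\qquad
\hB^{\mathbf2}_x(\psi)=\delta^B(\psi\,U_x)+L_x(\psi),\label{rep2}\\
\hB^{\mathbf{3.1}}_x(\psi)&=\delta^B(\psi\,V_x)+L^1_x(\psi)+L^2_x(\psi)+L^3_x(\psi)+L^4_x(\psi),
\label{rep31}\\
\hB^{\mathbf{3.2}}_x(\psi)&=\delta^B(\psi\,U_x^2)+2L^1_x(\psi).\label{rep32}
\end{align}
\end{theorem}

This is \cite[Theorem 2.16]{deya2}, except that $L^4$ does not appear there. The reason is that
$\hB^{\mathbf2,n}_x$ contains two factors of the noise, and the Malliavin derivative in the
proof of \cite[Proposition 3.2]{deya2} is applied to only one of them. The omitted term is not
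zero.

\begin{proposition}\label{nonzero}
Under the assumptions of Theorem \ref{main}, if $K\not\equiv0$ then there is
$\psi\in C_c^\infty(\R^2)$ with $\mathbb E|L^4_0(\psi)|^2>0$.
\end{proposition}

\section{Chaos decomposition of the approximations}\label{sec:chaos}

Let $I_m$ be the $m$-fold Wiener--It\^o integral with respect to $Z$, extended to complex
kernels by linearity, with $I_0$ the identity on constants. Thus $\dot B(\vp)$ is $I_1$ applied
to $r\mapsto\int\vp\,e_r$. We use three classical facts; see
\cite[Sections 1.1, 1.3, 1.4]{nualart}, and \cite{major} for the spectral form.

\smallskip\noindent
(W1) One has $\|I_m(f)\|_{L^2(\Omega)}\le\sqrt{m!}\,\|f\|_{L^2(\mu^{\otimes m})}$. On a finite
sum of chaoses, the $L^\gamma(\Omega)$ norms, $2\le\gamma<\infty$, are equivalent.

\smallskip\noindent
(W2) One has $I_m(f)I_1(g)=I_{m+1}(f\otimes g)+\sum_{j=1}^m
I_{m-1}\big(\int f(\dots,h,\dots)\,g(-h)\,\mu(dh)\big)$, where $h$ occupies the $j$-th slot.

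\smallskip\noindent
(W3) If a random function $w$ satisfies $\int w\,e_r=I_m(f(\cdot,r))$ for every $r$, with
$f\in L^2(\mu^{\otimes(m+1)})$, then $w$ is Skorohod integrable and $\delta^B(w)=I_{m+1}(f)$.

\smallskip

Testing $e_k$ against $K^{(1)}_{0,y}$ and $K^{(2)}_{0,y}$ gives, respectively,
\[
S_k(y):=\hK(k)\big(e_k(y)-1\big),\qquad T_k(y):=\hK(k)\big(e_k(y)-1-ik_1y_1\big).
\]
Testing $S_qe_k=\hK(q)(e_{q+k}-e_k)$ against $K^{(2)}_{0,y}$ therefore gives
\[
\Gamma_{q,k}(y):=\hK(q)\big(T_{q+k}(y)-T_k(y)\big).
\]
Given a test function $\psi$, write $\{f\}:=\int\psi f$ and consider the following kernels.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|l|l}
\bo&\text{Skorohod kernels}&\text{trace kernels}\\ \hline
\mathbf1&\{e_r\}&\\
\mathbf2&\{S_qe_r\}&F_0:=-\hK(h)\{e_{-h}\}\\
\mathbf{3.2}&\{S_qS_ke_r\},\quad\{S_hS_{-h}e_r\}&2F_1,\quad\text{where }
F_1:=-\hK(h)\{S_qe_{-h}\}\\
\mathbf{3.1}&\{\Gamma_{q,k}e_r\},\quad\{\Gamma_{h,-h}e_r\}&
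F_{123}:=\{\Gamma_{q,h}e_{-h}-\hK(h)S_q\},\quad F_4:=\{\Gamma_{h,k}e_{-h}\}
\end{array}
\]
The frequencies $q,k,r$ are called \emph{free}, and $h$ is called \emph{contracted}. For a
kernel $F$ with $m$ free frequencies and a measure $\nu$ on $\R^2$, we define
\[
J^n(F):=\int_{D_n}I_m\big(\1_{D_n^m}F(\cdot\,;h)\big)\,\mu(dh),\qquad
\|F\|_\nu:=\int\|F(\cdot\,;h)\|_{L^2(\nu^{\otimes m})}\,\nu(dh).
\]
The integrals in $h$ are omitted when $F$ has no contracted frequency. By (W1),
$\|J^n(F)\|_{L^2(\Omega)}\lesssim\|F\|_\mu$ for all $n\le\infty$.

\begin{proposition}\label{chaos}
The variable $\hB^{\bo,n}_0(\psi)$ is the sum of the $J^n(F)$ over the kernels $F$ in row $\bo$.
The same holds for $\hB^{\bo,n}_x(\psi(\cdot-x))$ once each kernel is multiplied by $e_s(x)$,
where $s$ is the sum of its free frequencies.
\end{proposition}

\begin{proof}
In this proof all frequencies are restricted to $D_n$. The kernels are then bounded with
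compact support, so Fubini's theorem applies. We have $\dot B^n=I_1(e_r)$ and $U^n_0=I_1(S_q)$.
By (W2),
\[
U_0^n\dot B^n=I_2(S_qe_k)+\int S_he_{-h}\,\mu(dh),\qquad
(U^n_0)^2=I_2(S_qS_k)+\int S_hS_{-h}\,\mu(dh).
\]
Since $S_he_{-h}-\hK(h)=-\hK(h)e_{-h}$, subtracting $c^n$ from the first identity gives row
$\mathbf2$. Multiplying the second by $\dot B^n$ and subtracting $2c^nU^n_0$ gives row
$\mathbf{3.2}$ in the same way. Next, test the first identity against $K^{(2)}_{0,y}$:
\begin{equation}\label{Vn}
V_0^n(y)=I_2(\Gamma_{q,k}(y))+\int\Gamma_{h,-h}(y)\,\mu(dh).
\end{equation}
When \eqref{Vn} is multiplied by $\dot B^n$, (W2) produces two contractions. The contraction of
$k$, together with $-c^nU_0^n$, gives $F_{123}$. The contraction of $q$ gives $F_4$. Finally,
moving the base point to $x$ amounts to replacing $Z(dk)$ by $e_k(x)Z(dk)$.
\end{proof}

\section{Convergence and identification of the limit}\label{sec:conv}

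Set
\[
a:=3-2H_1-H_2\in[1,\tfrac32),\qquad \theta:=2(1-2H_1)_++(1-2H_2)_+ .
\]
The measure $\mu$ is homogeneous: $\mu(\la\cdot E)=\la^{2a}\mu(E)$. The condition
$2H_1+H_2>\frac32$ forces $H_1>\frac14$ and prevents both indices from being below $\frac12$.
Hence $\theta<1$. We fix $\ep>0$ such that
\[
1<b:=a+\ep<-\al<\tfrac32,\qquad\theta+2\ep\le1,
\]
and we put $\nu(dk):=\jp k^{2\ep}\mu(dk)$. The following bound contains all the analysis needed
for the convergence.

\begin{proposition}\label{bound}
Fix $\chi\in C_c^\infty(\R^2)$. Let $F$ be a kernel of the table, in a row of degree $d$, built
with the test function $\psi=(\chi e_p)^\ell_0$. Then, uniformly in $p\in\R^2$ and $\ell\ge0$,
\begin{equation}\label{mainbound}
\|F\|_\nu\lesssim\jp p\,2^{\ell(db-2d+2)} .
\end{equation}
Moreover $\|S_q(y)\|_{L^2(\mu)}$, $\|\Gamma_{q,k}(y)\|_{L^2(\mu^{\otimes2})}$ and
$\|\Gamma_{h,-h}(y)\|_{L^1(\mu)}$ are locally bounded in $y$.
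\end{proposition}

We first derive the theorem from this proposition.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: convergence.} Fix $R$, and choose $\chi\in C^\infty_c(\R^2)$ equal to $1$ on
$[-R,R]^2$. Every $\psi\in\cb_R$ can be written as
\begin{equation}\label{super}
\psi=\frac1{4\pi^2}\int\cf\psi(p)\,\chi e_p\,dp,\qquad
|\cf\psi(p)|\lesssim\omega(p):=(1+|p_0|+|p_1|)^{-4},
\end{equation}
and $\int\jp p\,\omega(p)\,dp<\infty$. Consider the smooth random field
\[
Y(x)=Y^{n,\ell,p}(x):=\big(\hB^{\bo,n+1}_x-\hB^{\bo,n}_x\big)\big((\chi e_p)^\ell_x\big).
\]
In its chaos decomposition all frequencies lie in $D_{n+1}$, and at least one lies outside
$D_n$. By the second property, passing from $\mu$ to $\nu$ gains a factor $2^{-n\ep}$. By the
first, a derivative in $x$ multiplies each kernel by $O(4^n)$. So (W1) and Propositions
\ref{chaos} and \ref{bound} give, for every $2\le\gamma<\infty$ and every $x$,
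\[
\|Y(x)\|_{L^\gamma(\Omega)}+4^{-n}\|\nabla Y(x)\|_{L^\gamma(\Omega)}
\lesssim\jp p\,2^{-n\ep}\,2^{\ell(db-2d+2)} .
\]
On a square $\Delta$ of side $4^{-n}$, and for $\gamma>2$, the Sobolev embedding reads
\[
\sup_\Delta|Y|^\gamma\lesssim16^n\int_\Delta\big(|Y|^\gamma+|4^{-n}\nabla Y|^\gamma\big).
\]
Cover $[-R,R]^2$ by $O(16^n)$ such squares and take $\gamma=8/\ep$. We get
\[
\mathbb E\sup_{[-R,R]^2}|Y|\lesssim\jp p\,2^{-n\ep/2}\,2^{\ell(db-2d+2)}.
\]
Since $\beta_d+db-2d+2=d(\al+b)<0$, it follows from \eqref{super} that
\[
\mathbb E\,\big\|\hB^{\bo,n+1}-\hB^{\bo,n}\big\|_{\beta_d;R}
\lesssim\sum_{\ell\ge0}2^{\ell\beta_d}\int\omega(p)\,
\mathbb E\sup_{[-R,R]^2}|Y^{n,\ell,p}|\,dp\lesssim2^{-n\ep/2}.
\]
Hence, almost surely, $\sum_n\|\hB^{n+1}-\hB^n\|_R<\infty$ for every $R$. Taking $\ell=0$ and
$R$ large shows that each $\hB^{\bo,n}_x$ converges to a distribution $\hB^\bo_x$ of order $4$.
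Summing the series gives $\|\hB^n-\hB\|_R\to0$. We have $\hB^{\mathbf1}=\dot B$, because
$\dot B^n(\psi)\to\dot B(\psi)$ in $L^2(\Omega)$ for every test function.

\smallskip\noindent
\textbf{Step 2: the $K$-Chen relations.} Let $x\in[-R,R]^2$. By \eqref{K}, the $j$-th terms of
the series defining $\bX^{\mathbf1}(K(x-\cdot))$, $\bX^{\mathbf2}_x(K(x-\cdot))$ and
$\bX^{\mathbf2}_x(K'(x-\cdot))$ are bounded by a constant times $\|\bX\|_R$ times
\[
2^{-j(\al+2)},\qquad2^{-j(2\al+4)},\qquad2^{-j(2\al+3)},
\]
respectively. These bounds are summable since $\al>-\frac32$, and the three quantities are linear
in $\bX$. Thus $U^n\to U$ and $v^n\to v$ locally uniformly, and the first relation in
\eqref{chen1} passes to the limit. That relation gives, for $\bX=\hB^n$ and for $\bX=\hB$,
\[
\bX^{\mathbf2}_x(K(y-\cdot))=\bX^{\mathbf2}_y(K(y-\cdot))+U_x(y)\,\bX^{\mathbf1}(K(y-\cdot)).
\]
So $V^n\to V$ locally uniformly too, and the other two relations pass to the limit. This proves
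$(i)$.

\smallskip\noindent
\textbf{Step 3: identification.} By translation we may take $x=0$. By \eqref{super} and
\eqref{mainbound} with $\ell=0$, all the kernels built with a given $\psi\in C_c^\infty(\R^2)$
satisfy $\|F\|_\mu<\infty$. By dominated convergence, $\hB^\bo_0(\psi)$ is the sum of the
$J^\infty(F)$ over row $\bo$.

Step 2 and the last assertion of Proposition \ref{bound} allow us to let $n\to\infty$ in the
formulas for $U^n_0$ and $V^n_0$. Using also (W2), we obtain
\[
U_0=I_1(S_q),\quad U_0^2=I_2(S_qS_k)+\int S_hS_{-h}\,\mu(dh),\quad
V_0=I_2(\Gamma_{q,k})+\int\Gamma_{h,-h}\,\mu(dh).
\]
By Fubini's theorem and (W3), the Skorohod kernels in rows $\mathbf2$, $\mathbf{3.2}$ and
$\mathbf{3.1}$ therefore contribute $\delta^B(\psi U_0)$, $\delta^B(\psi U_0^2)$ and
$\delta^B(\psi V_0)$, respectively.

It remains to recognize the traces. The identities
\[
\Gamma_{q,h}=S_qT_h+\hK(q)(T_{q+h}-e_qT_h),\qquad
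T_he_{-h}-\hK(h)=-\hK(h)(1+ih_1y_1)e_{-h}
\]
show that $F_{123}=F_1+F_2+F_3$, where
\[
F_2:=-ih_1\hK(h)\{y_1S_qe_{-h}\},\qquad F_3:=\hK(q)\{(T_{q+h}-e_qT_h)e_{-h}\}.
\]
Lemma \ref{extra} gives $\|F_2\|_\mu<\infty$, and hence $\|F_3\|_\mu<\infty$. Now $F_0(h)$ is
the integrand of $L_0(\psi)$. For $i=1,2,3,4$ and fixed $h$, the integrand of $L^i_0(\psi)$ is
$I_1(F_i(\cdot\,;h))$. For $i\le3$, this is seen by inserting
$U_y(z)=I_1\big(\hK(q)(e_q(z)-e_q(y))\big)$ in the definition. For $i=4$, it follows from
$\int\Theta_{0,h}\,e_k=\{(T_{h+k}-T_k)e_{-h}\}$. This proves the absolute convergence and
\eqref{rep2}--\eqref{rep32}.
\end{proof}

The next three subsections prove Proposition \ref{bound}.

\subsection{Reduction to unit scale}\label{sec:scale}

Let $\la:=2^\ell$, and define
\[
[k]:=\la^{-1}+|k|\le\jp k,\qquad N(k):=\la^2\hK(\la\cdot k),\qquad
\nu_\ell(dk):=[k]^{2\ep}\mu(dk),\qquad\sigma(k):=[k]^{-1}\jp k^{-1/2}.
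\]
Replace $y$ by $\la^{-1}\cdot y$ and every frequency $k$ by $\la\cdot k$. Then $\psi$ becomes
$\chi e_p$, the measure $\nu$ becomes $\la^{2b}\nu_\ell$, and $\hK$ becomes $\la^{-2}N$. A
kernel of degree $d$ has $d-1$ factors $\hK$, and it has $d$ frequencies if $h$ is counted
twice. The change of variables thus produces exactly the factor $\la^{db-2d+2}$.

From now until the end of Section \ref{sec:trace}, and in Lemma \ref{mult}, the functions
$S,T,\Gamma$ and the kernels are built with $N$ in place of $\hK$ and with $\psi=\chi e_p$. We
must show that
\begin{equation}\label{goal}
\|F\|_{\nu_\ell}\lesssim\jp p .
\end{equation}
All implicit constants are independent of $\ell$ and $p$.

Let $Q$ be a square containing the support of $\chi$, and write $\|g\|:=\|g\|_{C^5(Q)}$.
Integration by parts gives
\begin{equation}\label{ibp}
|\{g\,e_k\}|\lesssim\|g\|\,\jp{k+p}^{-5}.
\end{equation}
Fix a smooth function $\phi:\R^2\to[0,1]$, equal to $1$ on $\{|k|\le1\}$ and supported in
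$\{|k|\le2\}$. We split $S_k$ and $T_k$ into an oscillating part and a slowly varying part:
\[
\kappa:=(1-\phi)N,\qquad S_k=:\kappa(k)e_k+\tilde P_k,\qquad T_k=:\kappa(k)e_k+P_k .
\]
Accordingly $\Gamma_{q,k}=N(q)(A_{q,k}+M_{q,k})$, where
\[
A_{q,k}:=\kappa(k+q)e_{k+q}-\kappa(k)e_k,\qquad M_{q,k}:=P_{k+q}-P_k .
\]
The elementary bounds \eqref{size}--\eqref{dP} on these objects are proved in Lemma \ref{mult}.
The integrals \eqref{H}--\eqref{conv} are proved in Lemma \ref{meas}.

\subsection{The Skorohod kernels}

For a function $f$ on $Q$, let $\tn f$ be the infimum of $\sum_j\jp{k_j}^{1/2}\|g_j\|$ over all
finite representations $f=\sum_jg_je_{k_j}$. Clearly $\sup_Q|f|\le\tn f$ and
$\tn{fg}\lesssim\tn f\,\tn g$. By \eqref{ibp} and \eqref{cons},
\begin{equation}\label{sko}
\big\|r\mapsto\{fe_r\}\big\|_{L^2(\nu_\ell)}\lesssim\jp p^{1/2}\,\tn f .
\end{equation}
By \eqref{size} and $\Gamma_{h,-h}=-N(h)T_{-h}$,
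\begin{equation}\label{easy}
\tn{S_q}\lesssim\sigma(q),\qquad\tn{S_qS_k}\lesssim\sigma(q)\sigma(k),\qquad
\tn{\Gamma_{h,-h}}\lesssim[h]^{-2}\jp h^{-1}=\sigma(h)^2 .
\end{equation}
Since $\int\sigma^2d\nu_\ell\lesssim1$, this proves \eqref{goal} for every Skorohod kernel
except $\{\Gamma_{q,k}e_r\}$. For that one, we claim that
\begin{equation}\label{key}
\int\big(\tn{A_{q,k}}^2+\|M_{q,k}\|^2\big)\,\nu_\ell(dk)\lesssim\frac{|q|^2}{\jp q}.
\end{equation}

For $|q|\ge1$ we use $\tn{A_{q,k}}^2\lesssim\jp{k+q}^{-3}+\jp k^{-3}$. For $|q|\le1$ we write
\[
A_{q,k}=e_k\big[(\kappa(k+q)-\kappa(k))e_q+\kappa(k)(e_q-1)\big],
\]
so that $\tn{A_{q,k}}^2\lesssim|q|^2\jp k^{-3}$ by \eqref{size} and \eqref{dkappa}. In both
cases \eqref{cons} gives the bound claimed for $A$.

For $M$, the function $t\mapsto t^2/(1+t)$ is increasing and $1+[k]\le2\jp k$. Considering
separately $|q|\le[k]$ and $|q|\ge[k]$, we find
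\[
\min\Big(1,\frac{|q|}{[k]}\Big)^2\le2\,\frac{|q|^2}{\jp q}\,\frac{\jp k}{[k]^2}.
\]
So \eqref{dP} gives
\[
\|M_{q,k}\|^2\lesssim\frac{|q|^2}{\jp q}\,\frac{\jp k}{[k]^2}
\Big(\frac1{\jp k^2}+\frac1{\jp{k+q}^2}\Big),
\]
and \eqref{H} completes the proof of \eqref{key}.

Because $|N(q)|^2|q|^2\jp q^{-1}\lesssim\sigma(q)^2$, we deduce that
\begin{equation}\label{key2}
\iint|N(q)|^2\big(\tn{A_{q,k}}^2+\|M_{q,k}\|^2\big)\,\nu_\ell(dk)\,\nu_\ell(dq)\lesssim1 .
\end{equation}
Together with \eqref{sko}, this settles $\{\Gamma_{q,k}e_r\}$. The last assertion of
Proposition \ref{bound} follows from \eqref{easy} and \eqref{key2} with $\ell=0$, since $Q$ may
be taken as large as we wish.

\subsection{The trace kernels}\label{sec:trace}

\textbf{The contributions of $M$.} Let $G(q,k):=|N(q)|\,\|M_{q,k}\|$. By \eqref{ibp}, the
contribution of $M$ to $F_{123}$ is $O(G(q,h)\jp{h-p}^{-5})$, and its contribution to $F_4$ is
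$O(G(h,k)\jp{h-p}^{-5})$. By Cauchy--Schwarz in $h$, \eqref{key2} and \eqref{cons}, both have
norm $O(\jp p^{1/2})$.

\smallskip\noindent
\textbf{The kernels $F_0$, $F_1$ and the rest of $F_4$.} These are $\pm N(h)$ times the
following three quantities, which we bound by \eqref{ibp} and \eqref{size}:
\begin{align*}
|\{e_{-h}\}|&\lesssim\jp{p-h}^{-5},\\
|\{S_qe_{-h}\}|&\lesssim\jp q^{-2}\jp{q+p-h}^{-5}+\sigma(q)\jp{p-h}^{-5},\\
|\{A_{h,k}e_{-h}\}|&\lesssim\jp{k+h}^{-2}\jp{k+p}^{-5}+\jp k^{-2}\jp{k+p-h}^{-5}.
\end{align*}
By \eqref{conv}, each has norm $O(\jp p^{1/2}\jp{h-p}^{-3/2})$ in $L^2(\nu_\ell)$ with respect
to its free frequency, if it has one. We multiply by $|N(h)|\lesssim[h]^{-2}$ and integrate in
$h$. The last bound in \eqref{cons} gives $O(\jp p)$.

\smallskip\noindent
\textbf{The rest of $F_{123}$.} Here the counterterm cancels the divergence:
\[
N(q)A_{q,h}e_{-h}-N(h)S_q=N(q)\big(\kappa(h+q)-\kappa(h)\big)e_q-\phi(h)N(h)S_q .
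\]
The last term contributes $O(1)$, since $|\{S_q\}|\lesssim\sigma(q)$ and
$\int\phi\,|N|\,d\nu_\ell\lesssim\int\sigma^2d\nu_\ell$. By \eqref{ibp} and \eqref{dkappa}, the
kernel coming from the other term is bounded by a constant times
\[
\frac{\jp h^{-3}+\jp{h+q}^{-3}}{[q]\,\jp{q+p}^5}
\le\big(\jp h^{-3}+\jp{h-p}^{-3}\big)\cdot\frac1{[q]\,\jp{q+p}^2}.
\]
The second factor is $O(1)$ in $L^2(\nu_\ell(dq))$ by \eqref{H}. The first has integral
$O(\jp p)$ by \eqref{cons}. This proves \eqref{goal}, and with it Proposition \ref{bound}.
\qed

\subsection{The fourth trace}

We return to the unscaled notation of Section \ref{sec:chaos}.

\begin{proof}[Proof of Proposition \ref{nonzero}]
By Step 3 above, $L^4_0(\psi)=I_1(f)$ with
\[
f(k):=\int\hK(h)\,\{(T_{k+h}-T_k)e_{-h}\}\,\mu(dh).
\]
The bracket is continuous in $k$. It is $O(\jp h^{-2})$ locally uniformly in $k$, because
$\hK(h)=O(\jp h^{-2})$ and the Fourier transforms of $\psi$ and $y_1\psi$ decay rapidly. Hence
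$f$ is continuous, and it suffices to find $\psi$ with $f(0)\ne0$.

Put $C(y):=\int\hK(h)^2e_{-h}(y)\,\mu(dh)$. Since $\int\jp h^{-3}\mu(dh)<\infty$, the functions
$C$ and $\partial_{y_1}C$ are bounded and continuous, and
\[
f(0)=\int\psi(y)\,\big[C(0)-C(y)+y_1\partial_{y_1}C(y)\big]\,dy .
\]
Suppose that this vanishes for every $\psi$. For fixed $y_0$, the ratio $(C(y)-C(0))/y_1$ is
then constant on each half-line $\pm y_1>0$. It is zero because $C$ is bounded. So $C$ is
constant, and the measure $\hK^2\mu$ is concentrated at the origin. This forces $K\equiv0$.
\end{proof}

\begin{remark}
The new term does not affect the comparison with It\^o integrals in
\cite[Proposition 2.19]{deya2}. Suppose that $H_1=\frac12$ and that $\psi$ is supported in
$\{y_0\ge0\}$. Then $\psi(y)K^{(2)}_{0,y}(z)$ vanishes unless $z_0\le y_0$. As a function of
$h_0$, the bracket in $f$ is therefore a square-integrable superposition of exponentials
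$e^{ih_0t}$ with $t=z_0-y_0\le0$ or $t=-y_0\le0$. Since $K$ vanishes for negative times,
Plancherel's theorem in $h_0$ gives $f=0$.
\end{remark}

\appendix
\section{Three deterministic lemmas}\label{app}

We keep the notation of Section \ref{sec:scale}.

\begin{lemma}\label{meas}
Uniformly in $\ell\ge0$ and $u,w\in\R^2$,
\begin{equation}\label{H}
\int\frac{\jp k}{[k]^2\,\jp{k+w}^2}\,\nu_\ell(dk)\lesssim1 .
\end{equation}
Consequently,
\begin{gather}
\int\sigma^2d\nu_\ell\lesssim1,\qquad
\int\frac{\nu_\ell(dk)}{\jp{k+w}^3}\lesssim\jp w,\qquad
\int\frac{\nu_\ell(dk)}{[k]^2\jp{k+w}^{3/2}}\lesssim\jp w^{1/2},\label{cons}\\
\big\|\jp{\cdot+u}^{-2}\jp{\cdot+w}^{-5}\big\|_{L^2(\nu_\ell)}
\lesssim\jp{u-w}^{-2}\jp w^{1/2}.\label{conv}
\end{gather}
\end{lemma}

\begin{proof}
The region $|k|\le1$ contributes at most $2\int_{|k|\le1}|k|^{2\ep-2}\mu(dk)$. This is finite
because $\mu$ is homogeneous of degree $2a>2-2\ep$. For $|k|\ge1$ we have
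\[
\jp k\,[k]^{-2}\,\nu_\ell(dk)\lesssim|k|^{2\ep-1}\mu(dk)\lesssim\rho(k)\,dk,\qquad
\rho(k):=|k|^{\theta+2\ep-1}\,|k_0|^{-(2H_1-1)_+}\,|k_1|^{-(2H_2-1)_+}.
\]
Since $\theta+2\ep\le1$, both $\rho$ and $\jp\cdot^{-2}$ are nonincreasing functions of $|k_0|$
and of $|k_1|$. For nonnegative functions $f,g$ on $\R$ that are nonincreasing in $|t|$, the
Hardy--Littlewood rearrangement inequality gives $\int f(t)g(t+s)\,dt\le\int fg$. Applying it
in $k_0$ and then in $k_1$, we get
\[
\int\rho(k)\jp{k+w}^{-2}dk\le\int\rho(k)\jp k^{-2}dk .
\]
The measure $\rho(k)\,dk$ is finite on $\{1\le|k|\le2\}$ and homogeneous of degree
$2b-1\in(0,2)$. So the last integral is finite, and \eqref{H} is proved.

The first bound in \eqref{cons} is \eqref{H} with $w=0$. The second follows from \eqref{H} and
$\jp{k+w}^{-1}\le\jp w\jp k^{-1}\le\jp w\jp k[k]^{-2}$. The third follows from \eqref{H} and
$\jp{k+w}^{1/2}\le\jp k\jp w^{1/2}$. For \eqref{conv}, use
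$\jp{k+u}^{-2}\le\jp{u-w}^{-2}\jp{k+w}^2$ and the second bound in \eqref{cons}.
\end{proof}

\begin{lemma}\label{mult}
Uniformly in $\ell\ge0$ and $k,q\in\R^2$,
\begin{gather}
|N(k)|\lesssim[k]^{-2},\qquad|\kappa(k)|\lesssim\jp k^{-2},\qquad
\|\tilde P_k\|\lesssim\sigma(k),\qquad\|P_k\|\lesssim\jp k^{-1},\label{size}\\
|\kappa(k+q)-\kappa(k)|\lesssim|q|\,\big(\jp k^{-3}+\jp{k+q}^{-3}\big),\label{dkappa}\\
\|P_{k+q}-P_k\|\lesssim\min\big(1,|q|/[k]\big)\,\big(\jp k^{-1}+\jp{k+q}^{-1}\big).\label{dP}
\end{gather}
\end{lemma}

\begin{proof}
Let $\partial$ denote the identity, $\partial_{k_1}$ or $\partial_{k_0}$, and set
$|\partial|=0,1,2$ respectively. By \eqref{K},
$\hK(k)=\sum_{j\ge0}4^{-j}\,\cf K_0(2^{-j}\cdot k)$ with $\cf K_0$ a Schwartz function. Hence
$|\partial\hK(k)|\lesssim\jp k^{-2-|\partial|}$, which gives
\[
|\partial N(k)|\lesssim[k]^{-2-|\partial|},\qquad
|\partial\kappa(k)|\lesssim\jp k^{-2-|\partial|}.
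\]
For $|k|\le2$, Taylor's formula gives $\|e_k-1\|\lesssim|k|$ and
$\|\partial(e_k-1-ik_1y_1)\|\lesssim|k|^{2-|\partial|}$. Now
\[
\tilde P_k=\phi(k)S_k-\kappa(k),\qquad P_k=\phi(k)T_k-\kappa(k)(1+ik_1y_1).
\]
We obtain \eqref{size} and, by the Leibniz rule,
$\|\partial P_k\|\lesssim\jp k^{-1}[k]^{-|\partial|}$.

If $|q|\le[k]/2$, then $[\,\cdot\,]$ and $\jp\cdot$ stay comparable to $[k]$ and $\jp k$ on the
segment from $k$ to $k+q$. Since $|q_0|\le|q|^2$ and $|q_1|\le|q|$, the mean value theorem gives
\eqref{dkappa} and \eqref{dP}. If $|q|>[k]/2$, then \eqref{dP} follows from \eqref{size}. So does
\eqref{dkappa}, because $|k|$ and $|k+q|$ are at most $3|q|$ and $\kappa$ vanishes on
$\{|\cdot|\le1\}$.
\end{proof}

The last lemma is not needed for the convergence. It only serves to give $L^2$ and $L^3$ a
meaning separately.

\begin{lemma}\label{extra}
For $\psi\in C_c^\infty(\R^2)$, the unscaled kernel $F_2$ satisfies $\|F_2\|_\mu<\infty$.
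\end{lemma}

\begin{proof}
With $\vp:=y_1\psi$, we have
$\{y_1S_qe_{-h}\}=\hK(q)\big(\cf\vp(h-q)-\cf\vp(h)\big)$. We use $\hK\in L^2(\mu)$ for the
second term. For the first we use $|\hK(q)|\lesssim\jp h^{-2}\jp{h-q}^2$, the rapid decay of
$\cf\vp$, and the bound $\int_\R|t|^\beta(1+|t-s|)^{-3}dt\lesssim(1+|s|)^\beta$, valid for
$|\beta|<1$. This gives
\[
\|F_2(\cdot\,;h)\|_{L^2(\mu)}\lesssim
|h_1|\,\jp h^{-4}\,(1+|h_0|)^{\frac12-H_1}(1+|h_1|)^{\frac12-H_2}.
\]
Since $2H_1+H_2>\frac32$, we can choose $s\in(0,2)$ with
$\frac52-3H_1<s<\frac14+\frac32H_2$. Then
$\jp h^{4}\gtrsim(1+|h_0|)^s(1+|h_1|)^{4-2s}$, and the integral against $\mu$ is bounded by a
product of two one-dimensional integrals. Both converge at $0$. At infinity their integrands
have exponents $\frac32-3H_1-s<-1$ and $2s-\frac32-3H_2<-1$.
\end{proof}

\end{document}
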